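\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\D{\mathcal{D}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}

\begin{document}

\title[Minimal growth of entire solutions]{The central index and the minimal growth of entire solutions to algebraic differential, $q$-difference and Askey-Wilson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove lower estimates for the growth of transcendental entire solutions to nonlinear equations of arbitrary order with arbitrary complex coefficients. The main result says that, on the scale $\ln\ln r$, the jumps of the central index are confined to a bounded number of short intervals. It follows that a solution of regular growth to an algebraic differential or $q$-difference equation has log-order strictly greater than $1$, with an explicit gap. A weaker bound holds for Askey-Wilson equations. We also obtain the sharp lower bound $(\ln r)^2$ for all three-term Askey-Wilson equations, and for third order differential equations when the jumps of the central index are bounded.
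\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:Intro}

Let $\D_q$ be the divided-difference operator of Askey and Wilson \cite{AW}. Cheng and Chiang \cite{CC} developed a Wiman-Valiron theory for the interpolation series attached to $\D_q$. They deduced that a transcendental entire solution $f$ to a \textit{linear} Askey-Wilson equation with polynomial coefficients has \textbf{\textit{log-order}}
\[
\sigma_{\log}:=\limsup_{r\to\infty}\frac{\ln\ln M(r;f)}{\ln\ln r}
\]
at least $2$. For linear $q$-difference equations, see Ramis \cite{Ramis} and Bergweiler, Ishizaki and Yanagihara \cite{BIY}. Behind these results lies a general question: how slowly can a transcendental entire function grow if it satisfies an algebraic equation, linear or not?

For differential equations this question is as old as the Wiman-Valiron method \cite{Valiron,Hayman}. Transcendental entire solutions have positive order of growth when the equation is of first order (P\'olya \cite{Polya2}) or of second order (Zimoglyad \cite{Zim}). Valiron \cite{Valiron2} found that this fails in the third order. An example is
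\begin{equation}
\label{theta}
f(x)=\prod_{n=1}^\infty(1+2q^{2n-1}x+q^{4n-2}),\qquad 0<q<1,
\end{equation}
for which $\ln M(r;f)\asymp(\ln r)^2$. Eremenko \cite{Eremenko} proved that $(\ln r)^2=O(T(r,f))$ for transcendental meromorphic solutions to first order equations. Finding lower estimates in general is part of Problem 1.35 in \cite{HL}. The obstacle is that the Wiman-Valiron method replaces $f$ by a monomial, while the dominant part of a nonlinear equation may vanish on every monomial.

In arbitrary order, the results known to us require \textit{algebraic} Taylor coefficients. The non-zero coefficients of a solution then satisfy $|a_n|\ge\exp(-Cn\ln^2n)$, by the theorem of P\'olya and Popken \cite{Polya1,Mahler,SS}. Example \eqref{theta} shows that this is false for complex coefficients. Without an arithmetic hypothesis, we know of no lower estimate that applies to all equations of a given order $\ge3$.

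In this paper we make no assumption on the order, the degree or the coefficients. Let $\nu(r)$ be the central index of a transcendental entire solution to an algebraic differential or $q$-difference equation. We show that the set
\[
\{\ln\ln\rho:\ \nu\text{ jumps at }\rho,\ e<\rho\le r\}
\]
is covered by a \textit{bounded} number of intervals of length $O(\ln\nu(r))$ (Theorem~\ref{cover}). Hence, for some $c>0$,
\[
\ln M(r;f)\ge(\ln r)^{1+c}
\]
as soon as $\nu(r^2)>\nu(r)$ for all large $r$ (Corollary~\ref{nostall}). Moreover, no solution can have a regular rate of growth such as $\ln r\ln\ln r$ or $\ln r\ln\ln\ln r$, or any slower regular rate. For differential equations, regular growth forces
\[
\sigma_{\log}\ge1+\frac1t,
\]
where $t$ is the transcendence degree of the field of Taylor coefficients (Theorem~\ref{regular}). For Askey-Wilson equations of arbitrary order we obtain the same covering with longer intervals.

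We also reach the sharp exponent $2$ in two nonlinear cases: (i) third order differential equations, for solutions with $\nu(2r)-\nu(r)$ bounded (Theorem~\ref{third}), and (ii) all three-term Askey-Wilson equations, which include every equation $P(x,f,\D_qf)=0$ (Theorem~\ref{threeterm}).

We do not prove the bound $(\ln r)^2$ in all orders, and we do not exclude slow solutions of very irregular growth. Our main results also cover $q$-difference equations with $|q|=1$, and there such solutions exist.

The proofs of the main results combine two known tools. One is the recursion for Taylor coefficients used by P\'olya, Popken and Mahler \cite{Mahler}. The other is the box principle, in a form related to the criteria for algebraic independence of Philippon \cite{Philippon} and Nesterenko \cite{Nesterenko}. Instead of bounding a single coefficient from below, which is impossible here, we bound the number of orders of magnitude that the coefficients can take.

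The equations and the central index are introduced in \S\ref{sec:Equations}, and the main results are stated in \S\ref{sec:Main}. The arithmetic lemmas occupy \S\ref{sec:Size}, and the main results are proved in \S\ref{sec:Proofs}. The two sharp theorems are in \S\ref{sec:Applications}. In \S\ref{sec:Discussion} we give the example with $|q|=1$ and discuss what remains open.

The following notation is used throughout.
\begin{enumerate}[(i)]
\item $\mathbb N=\{1,2,\ldots\}$, $\mathbb N_0=\mathbb N\cup\{0\}$, and $\vartheta=x\frac{d}{dx}$.
\item $f(x)=\sum_{n\ge0}a_nx^n$ is a transcendental entire function, and $M(r)=M(r;f)$ is its maximum modulus.
\item $g\asymp h$ means that $g/h$ lies between two positive constants.
\item For a polynomial $A=\sum_\alpha A_\alpha X^\alpha$ with integer coefficients, $\|A\|:=\sum_\alpha|A_\alpha|e^{|\alpha|}$. This norm is submultiplicative. If $\|A\|\le e^d$, then $\deg A\le d$ and $\sum|A_\alpha|\le e^d$.
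\end{enumerate}

\section{Algebraic equations and the central index}
\label{sec:Equations}

\begin{definition}
Let $q\ne0$ be a complex number which is not a root of unity. For $\iota=(i,j)\in\mathbb N_0^2$ put $(\Theta_\iota f)(x):=(\vartheta^if)(q^jx)$. An \textbf{\textit{algebraic differential-$q$-difference equation}} is an equation
\begin{equation}
\label{DE}
P\big(x,(\Theta_\iota f)_{\iota\in I}\big)=0,
\end{equation}
where $I$ is finite and $P$ is a non-zero polynomial with complex coefficients. If $j=0$ throughout $I$, it is an \textbf{\textit{algebraic differential equation}}.

We write $K_f$ for the field $\mathbb Q(q,a_0,a_1,\ldots)$, omitting $q$ in the differential case, and
\[
t(f):=\max\{1,\operatorname{tr.deg}_{\mathbb Q}K_f\}.
\]
\end{definition}

We will see in Lemma~\ref{taylor} that $t(f)$ is finite for every solution to \eqref{DE}.

\begin{definition}
Let $0<|q|<1$, let $\tau$ be $q^{-1/2}$ or $q^{-1}$, and put $F(z):=f\big(\frac{z+z^{-1}}2\big)$. An \textbf{\textit{algebraic Askey-Wilson equation}} for $f$ is an equation
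\begin{equation}
\label{AWE}
P\big(z,F(z),F(\tau z),\ldots,F(\tau^dz)\big)=0
\end{equation}
with a non-zero polynomial $P$. It is a \textbf{\textit{three-term}} equation if $d\le2$.
\end{definition}

With $x=\frac{z+z^{-1}}2$, the Askey-Wilson operator and its averaging operator are
\[
\D_qf=\frac{F(q^{1/2}z)-F(q^{-1/2}z)}{(q^{1/2}-q^{-1/2})(z-z^{-1})/2},\qquad
\A_qf=\frac{F(q^{1/2}z)+F(q^{-1/2}z)}2.
\]
Thus $f,\D_qf,\ldots,\D_q^nf$ are linearly independent linear forms over $\mathbb C(z)$ in the values $F(q^{j/2}z)$, $|j|\le n$. Every non-trivial equation $P(x,f,\D_qf,\ldots,\D_q^nf)=0$ therefore gives an equation \eqref{AWE}. The equations $P(x,f,\D_qf)=0$ and $P(x,f,\A_q\D_qf,\D_q^2f)=0$ give three-term equations.

The \textit{maximal term} of $f$ is $\mu(r):=\max_n|a_n|r^n$. The \textit{central index} $\nu(r)$ is the largest $n$ at which the maximum is attained. It is a non-decreasing, right-continuous, unbounded step function. We set
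\[
\Omega(r):=\ln\frac1{|a_{\nu(r)}|},\qquad
J(r):=\{\ln\ln\rho:\ e<\rho\le r,\ \nu\text{ jumps at }\rho\}.
\]

\begin{lemma}
\label{index}
For all sufficiently large $r$ and all $r'>r$, we have
\begin{enumerate}[(i)]
\item $\ln M(r/2)-\ln2\le\nu(r)\ln r\le\ln M(r^2)$;
\item $\Omega(r)\le\nu(r)\ln r$ and $\Omega(r')\ge(\nu(r')-\nu(r))\ln r$;
\item $\Omega(r)\ge\ln r$ if $\nu$ jumps at $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
For large $r$ we have $|a_{\nu(r)}|\le1\le\mu(r)$. This gives the first half of (ii). It also gives (i), because $M(r/2)\le2\mu(r)$ and $\mu(r)r^{\nu(r)}\le\mu(r^2)\le M(r^2)$. When $\nu$ jumps from $N$ to $N'$ at $\rho$, the function $\Omega$ increases by $(N'-N)\ln\rho$. The remaining assertions follow.
\end{proof}

\section{Main results}
\label{sec:Main}

Our main theorem holds for every transcendental entire solution, with no hypothesis on its growth.

\begin{theorem}
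\label{cover}
Let $f$ be a transcendental entire function.
\begin{enumerate}[(i)]
\item Suppose that $f$ satisfies an algebraic differential-$q$-difference equation, and let $t=t(f)$. Then there is $\kappa>0$ such that for all large $r$, the set $J(r)$ is covered by $[0,\kappa\ln\nu(r)]$ and at most $t$ further intervals of length $\kappa\ln\nu(r)$.
\item Suppose that $f$ satisfies an algebraic Askey-Wilson equation. Then there are $t\in\mathbb N$ and $\kappa>0$ such that for all large $r$, the set $J(r)$ is covered by $[0,\kappa\nu(r)]$ and at most $t$ further intervals of length $\kappa\nu(r)$.
\end{enumerate}
\end{theorem}

So a solution to \eqref{DE} can grow very slowly only if its central index stands still on enormous ranges of $r$. In particular we have the following.

\begin{corollary}
\label{nostall}
Let $f$ be a transcendental entire solution to \eqref{DE} such that $\nu(r^2)>\nu(r)$ for all large $r$. Then there is $c>0$ such that $\ln M(r)\ge(\ln r)^{1+c}$ for all large $r$.
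\end{corollary}

The next theorem involves only the maximum modulus. The comparison function $\psi$ in it may tend to infinity as slowly as we please.

\begin{theorem}
\label{regular}
Let $f$ be a transcendental entire function, and let $\psi$ be a positive non-decreasing unbounded function defined for large $r$.
\begin{enumerate}[(i)]
\item Let $\delta>0$. Suppose that $\psi(r)/(\ln r)^\delta$ is non-increasing and that
\[
\ln M(r)=\psi(r)^{1+o(1)}\ln r.
\]
If $f$ satisfies an algebraic differential equation, then $\delta\ge1/t(f)$. If $f$ satisfies an algebraic differential-$q$-difference equation, then $\delta\ge1/(2t(f)+1)$.
\item Suppose that $\psi$ is differentiable with $\psi'(r)=o(1/(r\ln r))$, and that $\ln M(r)\asymp\psi(r)\ln r$. Then $f$ satisfies no algebraic Askey-Wilson equation.
\end{enumerate}
\end{theorem}

For example, no entire function with $\ln M(r)\asymp\ln r\,(\ln\ln r)^k$, where $k>0$, satisfies an equation \eqref{DE}. No entire function with $\ln M(r)\asymp\ln r\ln\ln\ln r$ satisfies \eqref{DE} or \eqref{AWE}. If $f$ satisfies an algebraic differential equation and $\ln\ln M(r)/\ln\ln r$ tends to a finite limit $\sigma>1$, then $\sigma\ge1+1/t(f)$. When $t(f)=1$ this reads $\sigma\ge2$.

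\section{Arithmetic properties of the coefficients}
\label{sec:Size}

In this section $t\in\mathbb N$ is fixed.

\begin{definition}
Let $s\ge1$. A finite set $S\subset\mathbb C$ has \textbf{\textit{size at most $s$}} if for every $D\in\mathbb N$ there is a set $\B_D\subset\mathbb C$ of at most $(sD)^t$ elements with the following property. Every product of at most $D$ elements of $S$ is a linear combination of elements of $\B_D$ with integer coefficients whose absolute values add up to at most $e^{sD}$. Repeated factors and the empty product are allowed.
\end{definition}

Subsets of $S$ inherit the same bound. For an integer polynomial $A$ we write $A(S)$ for its value at the elements of $S$, taken in a fixed order.

\begin{lemma}
\label{rules}
Let $S$ have size at most $s$, and let $d\in\mathbb N$. Let $\Delta,A_0,A_1,\ldots$ be integer polynomials of norm at most $e^d$.
\begin{enumerate}[(i)]
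\item If $\Delta(S)\ne0$, then any finite set of quotients $A_i(S)/\Delta(S)$ has size at most $2ds$.
\item If $A_0(S)\beta^p+\cdots+A_p(S)=0$, where $1\le p\le d$ and $A_0(S)\ne0$, then $S\cup\{\beta\}$ has size at most $3d(d+2)s$.
\item Every finite subset of a subfield of $\mathbb C$ of transcendence degree at most $t$ has finite size.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A product of at most $D$ of the quotients has the form $\Delta(S)^{-D}A(S)$ with $\|A\|\le e^{dD}$. So we may use the set $\Delta(S)^{-D}\B_{dD}$.

(ii) By induction on $j$ we have $(A_0(S)\beta)^j=\sum_{i<p}C_{ji}(S)\beta^i$ with $\|C_{ji}\|\le(2e^d)^j$. Put $D'=(d+2)D$. A product of at most $D$ elements of $S\cup\{\beta\}$ then has the form
\[
A_0(S)^{-D}\sum_{i<p}C_i(S)\beta^i,\qquad\|C_i\|\le e^{D'}.
\]
We use the set $\{A_0(S)^{-D}\beta^ib:\ i<p,\ b\in\B_{D'}\}$. It has at most $(dsD')^t$ elements, and the coefficients add up to at most $pe^{D'+sD'}\le e^{3sD'}$.

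(iii) A transcendence basis has size at most $2$, since there are at most $(2D)^t$ monomials of degree at most $D$ in it. Adjoin the given numbers one at a time by (ii).
\end{proof}

The next lemma limits the orders of magnitude that occur in a set of small size. We use Siegel's lemma \cite[Lemma D.4.1]{HS} in the following form. A system of at most $m/2$ homogeneous linear equations in $m$ unknowns, with integer coefficients bounded by $H\ge1$, has a non-zero integer solution bounded by $mH$.

\begin{lemma}
\label{gap}
Let $S$ have size at most $s$, and let $k\ge1$ and $B\ge2$ be integers with
\begin{equation}
\label{count}
B^k\ge2(skB)^t.
\end{equation}
Let $\xi_1,\ldots,\xi_k\in S\setminus\{0\}$ and $\Omega_i:=\ln(1/|\xi_i|)$. If $\Omega_{i+1}\ge B\Omega_i$ for $1\le i<k$, then $\Omega_1\le3skB$.
\end{lemma}
\begin{proof}
We may assume that $\Omega_1>0$. Consider the $m=B^k$ monomials $\xi_1^{n_1}\cdots\xi_k^{n_k}$ with $0\le n_i<B$. Expand them in terms of $\B_D$, where $D=kB$. By \eqref{count} and Siegel's lemma, they satisfy a non-trivial linear relation with integer coefficients bounded by $me^{sD}$.

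Take two different exponent vectors, and let $i$ be the last place at which they differ. The logarithms of the moduli of the two monomials differ by at least
\[
\Omega_i-(B-1)\sum_{j<i}\Omega_j\ge\Omega_i-\sum_{j<i}(\Omega_{j+1}-\Omega_j)=\Omega_1.
\]
Divide the relation by the largest monomial that occurs in it with a non-zero coefficient. That coefficient has modulus at least $1$, so $1\le m^2e^{sD}e^{-\Omega_1}$. Hence $\Omega_1\le skB+2k\ln B\le3skB$.
\end{proof}

We now estimate the size of the coefficients of a solution. For Taylor coefficients this is the classical argument of \cite[Chapter 3]{Mahler}, carried out with parameters.

\begin{lemma}
\label{taylor}
Let $f$ satisfy \eqref{DE}. Then $K_f$ is finitely generated. With $t=t(f)$, the set $\{a_0,\ldots,a_n\}$ has size $O(n^2)$. In the differential case it has size $O(n\ln^2n)$.
\end{lemma}
\begin{proof}
Power series over $K_f$ that are linearly dependent over $\mathbb C$ are linearly dependent over $K_f$. So we may take $P$ with coefficients in $K_f$, and of least total degree in the variables other than $x$. Then the partial derivatives $P_\iota$ with respect to these variables do not all vanish on $f$. Let $h$ be the least of their orders at $x=0$ after $f$ is substituted, and let $c_\iota$ be their coefficients of $x^h$.

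For $\iota=(i,j)$ put $\pi_\iota(n)=n^iq^{jn}$, so that $\Theta_\iota x^n=\pi_\iota(n)x^n$. The exponential polynomial $\chi(n)=\sum_\iota c_\iota\pi_\iota(n)$ has only finitely many zeros in $\mathbb N$. This is elementary in the differential case and for $|q|\ne1$. In general it is the Skolem-Mahler-Lech theorem \cite{Lech}: a non-zero exponential polynomial has finitely many zeros in $\mathbb N$ if no quotient of two of its bases is a root of unity. Fix $n_0>h$ beyond these zeros.

Put $f_0=\sum_{n\le n_0}a_nx^n$ and
\[
g_\iota:=x^{-n_0}\Theta_\iota(f-f_0)=\sum_{m\ge1}\pi_\iota(n_0+m)a_{n_0+m}x^m.
\]
Writing $P[f_0]$ for the result of substituting $f_0$, Taylor's formula gives
\[
0=P[f_0]+x^{n_0}\sum_\iota P_\iota[f_0]\,g_\iota+x^{2n_0}\cdot(\text{a polynomial in $x$ and the }g_\iota).
\]
Here $P_\iota[f_0]=c_\iota x^h+O(x^{h+1})$. As $g_\iota(0)=0$, it follows that $P[f_0]=O(x^{n_0+h+1})$. Division by $x^{n_0+h}$ yields
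\begin{equation}
\label{rec}
\sum_\iota c_\iota g_\iota=xR\big(x,(g_\iota)_\iota\big)
\end{equation}
for a polynomial $R$ over $K_f$. Put $\chi_m=\chi(n_0+m)$. By \eqref{rec}, the number $\chi_ma_{n_0+m}$ is a sum of terms
\[
\gamma\prod_l\pi_{\iota_l}(n_0+m_l)\,a_{n_0+m_l},\qquad\sum_lm_l\le m-1,
\]
where $\gamma$ is a coefficient of $R$. Let $S$ consist of $q$ (if present), $a_0,\ldots,a_{n_0}$, the $c_\iota$ and the coefficients of $R$. Then $K_f=\mathbb Q(S)$, and $S$ has finite size.

Regard $\chi_m$ and $\pi_\iota(n_0+m)$ as integer polynomials in the elements of $S$. The logarithms of their norms are $O(m)$, and $O(\ln(m+1))$ in the differential case. Fix $n$, let $\Pi\ge1$ bound the norms of the $\pi_\iota(n_0+m)$ for $m\le n$, and put
\[
\Delta_m=\prod_{j\le m}\chi_j^{\lfloor m/j\rfloor},\qquad\widehat\Delta_m=\prod_{j\le m}\|\chi_j\|^{\lfloor m/j\rfloor}.
\]
If $\sum_lm_l\le m-1$, then $\Delta_m$ is the product of $\chi_m\prod_l\Delta_{m_l}$ and further factors $\chi_j$.

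Let $\widehat R(x,U)$ arise from $R$ by replacing each coefficient by $e$ and each $g_\iota$ by $U$. The equation $U=x\widehat R(x,U)$ has a holomorphic solution $\sum_{m\ge1}u_mx^m$, so $0\le u_m\le C^m$. Induction on $m\le n$ shows that $\Delta_ma_{n_0+m}$ is the value at $S$ of an integer polynomial of norm at most $\widehat\Delta_m\Pi^{m-1}u_m$.

Thus $a_0,\ldots,a_n$ are quotients with the common denominator $\Delta_n$, and all norms involved are at most $\widehat\Delta_n\Pi^nC^n$ after enlarging $C$. The logarithm of this bound is $O(n^2)$, and $O(n\ln^2n)$ in the differential case. Now apply Lemma~\ref{rules}(i).
\end{proof}

An Askey-Wilson equation gives no such recursion for the Taylor coefficients. We use divided differences on the Askey-Wilson lattice instead. Up to normalization, these are the coefficients of an Askey-Wilson series as in \cite{IS,CC}.

\begin{lemma}
\label{lattice}
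Let $f$ satisfy \eqref{AWE}. Then there are $t\in\mathbb N$, $C>0$ and complex numbers $b_0,b_1,\ldots$ such that for $n\ge1$,
\begin{enumerate}[(i)]
\item $\{b_0,\ldots,b_n\}$ has size at most $e^{Cn}$;
\item if $N=\nu(\rho)\le n$ and $\rho\ge e^{Cn}$, then $|b_N-a_N|\le\frac12|a_N|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $d$ minimal in \eqref{AWE}. Then the leading coefficient of $P$ with respect to $F(\tau^dz)$ is a holomorphic function of $z\in\mathbb C\setminus\{0\}$ that does not vanish identically. Choose $|z_0|>1$ so that it vanishes at none of the points $z_j=\tau^jz_0$. The nodes $x_j=(z_j+z_j^{-1})/2$, $j\ge0$, are distinct. Let
\[
b_N:=\sum_{j=0}^N\frac{f(x_j)}{\prod_{i\le N,\,i\ne j}(x_j-x_i)}.
\]

(i) Let $S_n$ consist of $\tau$, the coefficients of $P$, and the numbers $z_j,x_j,f(x_j)$ for $j\le n$. Choose $t\ge1$ not less than the transcendence degree of $\mathbb Q(S_d)$. For $n\ge d$, the set $S_{n+1}$ arises from $S_n$ by three applications of Lemma~\ref{rules}(ii), with norms and degrees independent of $n$. The equations used are $z_{n+1}=\tau z_n$, $2z_{n+1}x_{n+1}=z_{n+1}^2+1$ and \eqref{AWE}. So $S_n$ has size $e^{O(n)}$.

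The numbers $b_0,\ldots,b_n$ are quotients with the common denominator $\prod_{i<j\le n}(x_j-x_i)$, and the norms involved are $e^{O(n^2)}$. Lemma~\ref{rules}(i) gives the assertion.

(ii) We have $b_N=\sum_{k\ge0}a_{N+k}h_k(x_0,\ldots,x_N)$, where $h_k$ is the complete symmetric polynomial of degree $k$. Also $|a_{N+k}|\le|a_N|\rho^{-k}$. With $X=\max_{j\le N}|x_j|=O(|\tau|^n)$ we get
\[
|b_N-a_N|\le|a_N|\big((1-X/\rho)^{-N-1}-1\big).
\]
This is at most $|a_N|/2$ once $\rho\ge4(N+1)X$.
\end{proof}

\section{Proofs of the main results}
\label{sec:Proofs}

\subsection{Proof of Theorem~\ref{cover}}
Let $r$ be large and $n=\nu(r)$. In case (i) put $\omega=\ln n$ and $S=\{a_0,\ldots,a_n\}$. In case (ii) put $\omega=n$ and $S=\{b_0,\ldots,b_n\}$. By Lemmas~\ref{taylor} and \ref{lattice}, the set $S$ has size at most $s=e^{C\omega}$, with $C$ independent of $r$. Take $k=t+1$ and $B=\lceil2(sk)^t\rceil$, so that \eqref{count} holds.

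Suppose that $J(r)$ contains points $u_i=\ln\ln\rho_i$, $1\le i\le k$, with
\begin{equation}
\label{spread}
u_1>\kappa\omega,\qquad u_{i+1}-u_i>\kappa\omega\quad(1\le i<k).
\end{equation}
Let $\xi_i$ be $a_{\nu(\rho_i)}$ in case (i) and $b_{\nu(\rho_i)}$ in case (ii), and put $\Omega_i=\ln(1/|\xi_i|)$. For large $\kappa$, Lemmas~\ref{index} and \ref{lattice}(ii) give
\[
\tfrac12e^{u_i}\le\Omega_i\le2ne^{u_i}.
\]
Hence $\Omega_1\ge\frac12e^{\kappa\omega}$ and $\Omega_{i+1}/\Omega_i\ge e^{\kappa\omega}/(4n)$. Now $3skB=e^{O(\omega)}$. So if $\kappa$ is large enough in terms of $C$ and $t$, then $\Omega_1>3skB$ and $\Omega_{i+1}\ge B\Omega_i$. This contradicts Lemma~\ref{gap}.

Start with the interval $[0,\kappa\omega]$. As long as some point of $J(r)$ is uncovered, let $u$ be the least one and add the interval $[u,u+\kappa\omega]$. Since \eqref{spread} is impossible, at most $t$ intervals are added. \hfill\qed

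\subsection{Proof of Corollary~\ref{nostall}}
There is $u_0$ such that $J(r)$ meets every closed subinterval of $[u_0,\ln\ln r]$ of length $\ln2$. Theorem~\ref{cover}(i) gives
\[
\ln\ln r\le(t+1)\kappa\ln\nu(r)+O(1).
\]
So $\nu(r)\ge(\ln r)^{2c}$ for some $c>0$ and all large $r$. Now use $\ln M(r^2)\ge\nu(r)\ln r$. \hfill\qed

\subsection{Proof of Theorem~\ref{regular}}
(i) Put $w=1$ in the differential case and $w=2$ otherwise. Let $t=t(f)$ and $\lambda=1+1/\delta$. We have to show that $\lambda\le(t+1)w$. Suppose that $(t+1)w<\lambda'<\lambda$.

By Lemma~\ref{index}(i), we have $\nu(r)=\psi(r)^{1+o(1)}$. The function $\gamma(u)=\ln\psi(\exp e^u)$ is non-decreasing, unbounded and $\delta$-Lipschitz. Let $L\to\infty$. For fixed $y\in(0,1]$, choose $u_y$ with $\gamma(u_y)=yL$, and put $r_y=\exp e^{u_y}$. Then for $0<y<y'\le1$,
\[
\ln\nu(r_y)=(y+o(1))L,\qquad u_y\ge\frac{yL}\delta-O(1),\qquad u_{y'}-u_y\ge\frac{(y'-y)L}\delta.
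\]
For fixed $0<y''<y'\le1$, Lemma~\ref{index}(ii) gives
\[
(y'+o(1))L+u_{y''}\le\ln\Omega(r_{y'})\le(y'+o(1))L+u_{y'}.
\]
Since $y''$ may be taken as close to $y'$ as we wish, it follows that
\begin{equation}
\label{Om}
\ln\Omega(r_{y'})\ge(\lambda y'-o(1))L,\qquad
\ln\frac{\Omega(r_{y'})}{\Omega(r_y)}\ge(\lambda(y'-y)-o(1))L.
\end{equation}

Fix $p\in\mathbb N$ so large that, with $m=(t+1)p$,
\begin{equation}
\label{choice}
\frac{\lambda'}{t+1}>w+\frac{\lambda'}m.
\end{equation}
By Lemma~\ref{taylor}, the set $\{a_n:n\le\nu(r_1)\}$ has size at most $s=e^{(w+o(1))L}$. Take
\[
k=tp,\qquad B=\lfloor e^{\lambda'L/m}\rfloor,\qquad\xi_i=a_{\nu(r_{(p+i)/m})}\quad(1\le i\le k).
\]
Then
\[
\ln B^k=\Big(\frac{t\lambda'}{t+1}+o(1)\Big)L,\qquad\ln(skB)=\Big(w+\frac{\lambda'}m+o(1)\Big)L.
\]
So \eqref{count} holds for large $L$, by \eqref{choice}. By \eqref{Om} we have $\Omega_{i+1}\ge B\Omega_i$ and $\ln\Omega_1\ge\lambda'L/(t+1)$. Using \eqref{choice} again, we get $\Omega_1>3skB$. This contradicts Lemma~\ref{gap}.

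(ii) Suppose that $f$ satisfies \eqref{AWE}. Regard $\nu$ and $\psi$ as functions of $u=\ln\ln r$, so that $d\psi/du\to0$. By Lemma~\ref{index}(i), there is $A>1$ with $\psi/A\le\nu\le A\psi$ for large $u$. Given $\varepsilon>0$, choose $u_0$ such that this inequality and $d\psi/du\le\varepsilon$ hold for $u\ge u_0$.

Let $u$ be large and $n=\nu(u)$. By Theorem~\ref{cover}(ii), the jumps of $\nu$ in $(u_0,u]$ lie in at most $t+1$ disjoint intervals $[v,v']\subset(u_0,u]$ of length at most $\kappa n$. For each of them,
\[
\nu(v')\le A(\psi(v)+\varepsilon\kappa n)\le A^2\nu(v-0)+A\varepsilon\kappa n.
\]
Since $\nu$ is constant between these intervals, we obtain
\[
n\le A^{2t+2}\big(\nu(u_0)+(t+1)A\varepsilon\kappa n\big).
\]
For small $\varepsilon$ this bounds $n$, which is impossible. \hfill\qed

\section{Applications}
\label{sec:Applications}

We first treat third order differential equations. The function \eqref{theta} satisfies the hypotheses of the following theorem.

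\begin{theorem}
\label{third}
Let $f$ be a transcendental entire solution to an algebraic differential equation of order at most $3$. If $\nu(2r)-\nu(r)$ is bounded, then $\ln M(r)\asymp(\ln r)^2$.
\end{theorem}

The proof uses the classical theorem of Briot, Bouquet and Weierstrass \cite{Hille}: if $y(\zeta)$ is meromorphic in $\mathbb C$ and $Q(y,y')=0$ for a non-zero polynomial $Q$, then $y$ is rational, rational in some $e^{c\zeta}$, or elliptic.

\begin{proof}
A \textit{plateau} is a maximal interval on which $\nu$ is constant. Its \textit{index} $N$ is the value of $\nu$ there, and its \textit{length} $\ell$ is its logarithmic length. Let $\nu(2r)-\nu(r)\le b$ for all $r>0$. Then $\nu(r)=O(\ln r)$, and consecutive indices differ by at most $b$. By Lemma~\ref{index}(i), it suffices to show that the lengths are bounded. Suppose that they are not.

Put $u=\vartheta f/f$, $v=\vartheta u$ and $v_1=\vartheta v$. The equation becomes
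\begin{equation}
\label{R}
R(f,x,u,v,v_1)=0
\end{equation}
with a non-zero polynomial $R$. We will repeatedly use that $\ln\nu(r)=o(\ln r)$ and $\ln r=o(\ln\mu(r))$. We pass to subsequences without further mention.

\smallskip
(1) \textit{Along any sequence of plateaus with $\ell\to\infty$ and $\ell=o(\ln r)$ on the plateau, we have $\ell\asymp\ln N$.}

Otherwise $\ell/\ln N$ tends to $0$ or $\infty$. Choose $r$ in the plateau at which
\[
\max_{j>0}\frac{|a_{N+j}|r^j}{|a_N|}=\max_{j<0}\frac{|a_{N+j}|r^j}{|a_N|}=:\varepsilon.
\]
Let $d$ be the logarithmic distance from $r$ to either end of the plateau. The terms on that side satisfy $|a_{N+j}|r^j\le|a_N|e^{-|j|d}$, and the neighbouring index gives $\varepsilon\ge e^{-bd}$. Hence $\ln(1/\varepsilon)\asymp\ell$ and $|a_{N+j}|r^j\le|a_N|\varepsilon^{|j|/b}$ for all $j$. So, locally uniformly for $X\ne0$,
\[
f(rX)=a_N(rX)^N\big(1+\varepsilon p(X)+o(\varepsilon)\big),
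\]
where $p$ is a Laurent polynomial containing both positive and negative powers. On $|X|=1$ we have $u\sim N$, $v=\varepsilon(\vartheta^2p+o(1))$ and $v_1=\varepsilon(\vartheta^3p+o(1))$.

Group the terms of $R$ by their degrees in $f$, $x$, $u$ and their total degree in $(v,v_1)$. The quantities $\ln\mu(r)$, $\ln r$, $\ln N$ and $\ln(1/\varepsilon)$ have pairwise different orders of magnitude, so one group dominates. Thus a non-zero homogeneous polynomial vanishes at $(\vartheta^2p,\vartheta^3p)$. This forces $\vartheta^3p/\vartheta^2p$ to be constant, which is impossible for our $p$.

It follows that there are $\ell_0,c>0$ such that every plateau of length at least $\ell_0$ has length at least $c\ln N$. We call the plateaus of length at least $\ell_0$ \textit{long}.

\smallskip
(2) \textit{The indices of the long plateaus have bounded gaps.}

Take any sequence of long plateaus with $N\to\infty$, and let $\rho$ be their right endpoints. Compare each term with $\mu(2^i\rho)$, where $i$ is an integer nearest to $j/b$. The bound on $\nu(2r)-\nu(r)$ gives $|a_{N+j}|\rho^j\le C|a_N|e^{-c'j^2}$, with $C,c'>0$ fixed. Hence
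\[
\frac{f(\rho X)}{a_N(\rho X)^N}\to g(X)
\]
locally uniformly for $X\ne0$. Since $\ell\to\infty$, the function $g$ is entire with $g(0)=1$. It has order $0$, and it is not constant because $\nu$ jumps at $\rho$.

Order the monomials in $(f,x,u)$ lexicographically, and let $Q(v,v_1)$ be the coefficient in $R$ of the highest one. Passing to the limit in \eqref{R} on $|X|=1$, we find that $V=\vartheta^2\ln g$ satisfies $Q(V,\vartheta V)=0$. The function $V(e^\zeta)$ is non-constant, has period $2\pi i$, and tends to $0$ as $\operatorname{Re}\zeta\to-\infty$. By the theorem quoted above, $V$ is rational. So $g$ has finitely many zeros and is a polynomial.

It follows that $N+\deg g$ is the index of a plateau whose length tends to infinity. In particular, the distance from $N$ to the next long index cannot tend to infinity along the sequence. This proves (2).

\smallskip
(3) \textit{Choice of points.}

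Fix $\eta>0$. By Theorem~\ref{cover}(i), only $O(\ln n)$ plateaus $[r,r')$ of index at most $n$ satisfy $\ln r'\ge(1+\eta)\ln r$. Let $\eta\to0$ and use (2). We obtain a sequence of long plateaus, with indices $N\to\infty$ and right endpoints $\rho$, such that the plateaus of index $N+O(1)$ have length $o(\ln\rho)$. By (1), their lengths are $O(\ln N)$. We may assume that the limits
\[
\beta_j:=\lim\frac{\ln\big(|a_N|/(|a_{N+j}|\rho^j)\big)}{\ln N}\in[0,\infty],\qquad j\in\mathbb Z,
\]
exist. Infinitely many of them are finite, since the neighbouring plateaus have length $O(\ln N)$. By (2), we have $\beta_j\ge c''j^2$ for large $|j|$ and some $c''>0$.

Choose $\lambda\in(0,c/2)$ outside the $\mathbb Q$-span of $1$ and the finite $\beta_j$. Take points $x$ with $|x|=\rho N^{-\lambda}$. At these points the quotient $|a_{N+j}x^{N+j}|/|a_Nx^N|$ is at most $N^{-\lambda|j|}$ for all $j$. For fixed $j$ it equals $N^{-\gamma_j+o(1)}$, where $\gamma_j=\beta_j+j\lambda$. The finite $\gamma_j$ are distinct, and they are irrational for $j\ne0$. Hence
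\[
|f|\sim\mu(|x|),\qquad u\sim N,\qquad|v|=N^{-\gamma+o(1)},
\]
where $\gamma=\min_{j\ne0}\gamma_j$ is irrational. So the ratio of two different monomials in $f,x,u,v$ tends to $0$ or $\infty$. Consequently, at our points, \textit{every non-zero polynomial in $f,x,u,v$ is comparable to one of its monomials}. In particular these four functions are algebraically independent.

\smallskip
(4) \textit{Hankel determinants.}

Fix $m\in\mathbb N$. The Cauchy-Binet formula gives
\[
H_m:=\det(\vartheta^{i+j}f)_{0\le i,j<m}=\sum_{n_1<\cdots<n_m}\ \prod_{i<j}(n_j-n_i)^2\prod_ia_{n_i}x^{n_i}.
\]
At our points the product of the $m$ largest terms dominates this sum. Thus
\begin{equation}
\label{H}
|H_m/f^m|=N^{-\Gamma_m+o(1)},
\end{equation}
where $\Gamma_m$ is the sum of the $m$ smallest $\gamma_j$. It is finite, and it exceeds a positive constant times $m^3$ for large $m$.

On the other hand, \eqref{R} shows that $E=\mathbb C(f,x,u,v,v_1)$ is a finite extension of $\mathbb C(f,x,u,v)$. Differentiating the minimal equation of $v_1$, we get $\vartheta v_1=A_1/A_2$ with $A_1,A_2\in\mathbb C[f,x,u,v,v_1]$ and $A_2\ne0$. So the ring generated by $f,x,u,v,v_1,1/A_2$ is closed under $\vartheta$. In these generators $\vartheta^jf/f$ has degree $O(j)$, and $H_m/f^m$ has degree $O(m^2)$.

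Consider the characteristic polynomial of multiplication by $H_m/f^m$ on $E$. It shows that $H_m/f^m$ is a root of a polynomial of fixed degree whose coefficients are polynomials of degree $O(m^2)$ in $f,x,u,v$. At our points, two terms of this equation must be comparable. By (3),
\[
|H_m/f^m|^{k_0}\asymp|f|^{k_1}|x|^{k_2}|u|^{k_3}|v|^{k_4}
\]
for integers $k_0\ge1$ and $k_1,\ldots,k_4=O(m^2)$. Comparison with \eqref{H} gives $k_1=k_2=0$ and $\Gamma_m=O(m^2)$. For large $m$ this is a contradiction.
\end{proof}

For three-term Askey-Wilson equations no hypothesis on the solution is needed. The next theorem is an Askey-Wilson counterpart of Zimoglyad's theorem. It extends the growth theorem of \cite{CC} to nonlinear equations of this type, and its proof is independent of \S\ref{sec:Size}.

\begin{theorem}
\label{threeterm}
Every transcendental entire solution $f$ to a three-term algebraic Askey-Wilson equation satisfies
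\[
\liminf_{r\to\infty}\frac{\ln M(r;f)}{(\ln r)^2}>0.
\]
\end{theorem}
\begin{proof}
Put
\[
g(z)=\frac{F(z)}{F(z/\tau)},\qquad W(z)=\frac{F(\tau z)F(z/\tau)}{F(z)^2}.
\]
The equation becomes $R(F,z,g,W)=0$ with a non-zero polynomial $R$. Let $Q(W)$ be the coefficient of the lexicographically highest monomial in $(F,z,g)$. Fix $\eta\in(0,\frac12)$ such that $Q$ has no zero on the circle $|W-1|=\eta$.

Suppose that the lower limit is $0$. Then $f$ has infinitely many zeros, since otherwise $\ln M(r;f)/r$ would be bounded below for large $r$. For $r\ge2$ we have $M(r/3;f)\le M(r;F)\le M(r;f)$. So the central index of the Laurent series $F=\sum c_nz^n$ tends to infinity, and it is $o(\ln r)$ along a sequence of radii $r$.

Looking inside the intervals $[\sqrt r,r]$, we find $r_1\to\infty$ and $\Lambda\to\infty$ such that this index has a constant value $N=o(\ln r_1)$ on $[r_1/\Lambda,\Lambda r_1]$. Then $|c_n|r_1^n\le|c_N|r_1^N\Lambda^{-|n-N|}$ for all $n$, so
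\begin{equation}
\label{mono}
F(z)=c_Nz^N(1+o(1)),\qquad|\tau|^{-2}\le|z|/r_1\le|\tau|^2.
\end{equation}

Let $r_2$ be the least modulus greater than $r_1$ of a zero of $F$. The function $W$ is holomorphic for $r_1\le|z|\le r_2/|\tau|$. It is $1+o(1)$ on the inner circle and has a zero on the outer circle. Let $r_3$ be the least radius in this range with $\max_{|z|=r_3}|W-1|=\eta$.

For $r_1/|\tau|^2\le|z|<r_2$, write $F(z)=z^N\exp\sum_k\beta_kz^k$. Then
\[
W(z)=\exp\sum_k\beta_k(\tau^k+\tau^{-k}-2)z^k.
\]
Cauchy's inequality on $|z|=r_3$ gives $|\beta_k|r_3^k=O(|\tau|^{-k})$ for $k>0$. By \eqref{mono} we have $|\beta_k|(r_1/|\tau|^2)^k=O(1)$ for $k<0$. Hence $\sum_{k\ne0}\beta_kz^k$ is uniformly bounded for $r_3/|\tau|\le|z|\le r_3$.

At a point with $|z|=r_3$ and $|W-1|=\eta$, we therefore have $|F|\asymp M(r_3;F)$ and $|g|\asymp|\tau|^N$. Thus
\[
|g|\to\infty,\qquad\ln|g|=o(\ln|z|),\qquad\ln|z|=o(\ln|F|).
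\]
Dividing the equation by its highest monomial in $(F,z,g)$, we get $Q(W)\to0$. This contradicts the choice of $\eta$.
\end{proof}

The exponent $2$ is sharp. The function $f(x)=\prod_{j\ge0}(1-2q^jx+q^{2j})$ has $\ln M(r)\asymp(\ln r)^2$, and $F(z/q)/F(z)$ is rational.

\section{Discussion}
\label{sec:Discussion}

For the class of equations \eqref{DE} as a whole, the extra intervals in Theorem~\ref{cover}(i) cannot be removed, and neither can the hypothesis in Corollary~\ref{nostall}. Consider
\[
f(x)=\sum_{n\ge0}x^n\prod_{j<n}(1-\alpha q^j),\qquad(1-x)f(x)+\alpha xf(qx)=1.
\]
The convergence of such series for $|q|=1$ was studied in \cite{DLPS,Petruska}, and the following construction is in the same spirit.

Let $Q_1<Q_2<\cdots$ be powers of $2$ that increase very fast, and put $\omega=\sum_j1/Q_j$. Let $\delta_j$ be the fractional part of $Q_j\omega$, so that $Q_j/Q_{j+1}<\delta_j<2Q_j/Q_{j+1}$. Take
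\[
q=e^{2\pi i\omega},\qquad\alpha=e^{-2\pi i\sum_j\delta_j},\qquad N_k=Q_1+\cdots+Q_k.
\]
Then $\alpha q^{N_k}=\exp(-2\pi i\sum_{j>k}\delta_j)$, and hence
\[
|a_n|\le2^n\cdot4\pi\delta_{k+1}\qquad(N_k<n\le N_{k+1}).
\]
Since $Q_{k+2}$ is chosen after $N_{k+1}$, the coefficients can be made to decrease faster than any prescribed positive sequence.

No coefficient vanishes. Indeed, if $\alpha q^n=1$, then $(N_k-n)\omega$ lies within $2\delta_{k+1}$ of an integer. For large $k$ we have $0<N_k-n<2Q_k$, and for such multiples of $\omega$ the distance to the nearest integer is at least $\delta_k>2\delta_{k+1}$. So $f$ is a transcendental entire solution of arbitrarily slow growth.

For differential equations, and for $|q|\ne1$, we know of no such example. We expect that $(\ln r)^2=O(\ln M(r))$ holds there for every transcendental entire solution. Two steps are missing. The first is to exclude a central index that stands still on the long ranges which Theorem~\ref{cover} allows. By the example, this requires a property that fails when $|q|=1$. The second is to remove the dependence on $t(f)$ from Theorem~\ref{regular}. It would already be of interest to prove Theorem~\ref{third} without the bound on the jumps.

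Finally, Theorem~\ref{cover}(ii) is weaker than Theorem~\ref{cover}(i) only because the size in Lemma~\ref{lattice} is exponential in $n$. For any Askey-Wilson equation whose divided differences have polynomial size, the same proof gives intervals of length $O(\ln\nu(r))$ whenever $\nu(r)=o(\ln r)$.

\end{document}
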